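\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pn}{\par\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\begin{document}
\title{A time machine with handy singularities that solves the
semiclassical Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The chronology protection conjecture \cite{Haw} rests largely on the
expectation that {\em quantum fields cannot stay regular when a time machine
(TM) forms}. For TM's with compactly generated Cauchy horizons two
obstructions are established:
\pn{\it (1)\/} No state that is Hadamard in the initial region remains
Hadamard at all points of the horizon, and the usual local field algebra
cannot be kept there either \cite{KRW} (see \cite{Rev} for a review).
\pn{\it (2)\/} If the initial surface is noncompact, the Weak Energy
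Condition has to be violated \cite{Haw}.
\par
Krasnikov \cite{Kra} proposed to drop compactness and to admit instead what
he called {\em handy singularities}. These make the relevant region
noncompact, leave the curvature bounded, and are confined to a region whose
complement is a regular spacetime minus a compact set. His model was the
Deutsch--Politzer space (DPS) \cite{DP}. He generalized it by cutting a
spacetime along a hypersurface and along an isometric image of it and
regluing the banks crosswise (see also \cite{Str}). The TM's so obtained need
no exotic matter and have none of the returning null geodesics responsible
for (1).
\par
This removes the known obstructions, but it does not produce a regular
quantum state. For that one needs a field on the {\em whole\/} TM, with a
single positive two-point function $W$, which is the usual one before the
horizon and has the following properties.
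\begin{enumerate}
\item It is {\em F-local\/} \cite{Kay}: every point has a globally hyperbolic
neighbourhood in which the field algebra is the usual algebra of that
neighbourhood.
\item It is {\em Hadamard\/} near every point, those of the horizon included.
For a massless scalar field in flat space this means that $W-W_0$ is smooth
near the diagonal, where in local inertial coordinates $x=(t,\bx)$,
$y=(t',\by)$
\[
W_0(x,y)=\frac{1}{4\pi^2\,[\,|\bx-\by|^2-(t-t'-i0)^2\,]} .
\]
\item It satisfies $G_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle$.
\end{enumerate}
I know of no TM for which even the first two have been achieved. F-local
algebras exist on the ``spacelike cylinder'', which is Minkowski space with
periodic time \cite{Kay,FH}, but that spacetime has no causal region to start
from. On Misner space there are states with $\langle T_{\mu\nu}\rangle$
bounded or zero {\em before\/} the horizon \cite{Zero}, but they are singular
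{\em on\/} it \cite{KRW,CK}. Tolksdorf and Verch \cite{TV} proposed a
quantization of the two-dimensional DPS and noted that the arguments of
\cite{KRW} do not apply to it.
\par
Below I show that all three properties can be had at once, and with a handy
singularity of any prescribed shape. Let $M_0$ be four-dimensional Minkowski
space. Let $S\subset M_0$ be a compact two-sided hypersurface, each component
of which has a boundary, and put $C=\partial S$.

\medskip\pn{\bf Theorem 1.} {\em There is a flat, time-oriented, inextendible
spacetime $N\supset M_0-S$ with closed timelike curves, whose only
singularity is a handy singularity in the form of $C$, and there is a
massless scalar field on $N$ in a quasifree state such that:
\pn{\rm (i)} on $M_0-S$ it is the Minkowski field in its vacuum state;
\pn{\rm (ii)} it is F-local;
\pn{\rm (iii)} near every point of $N$ the difference $W-W_0$ is smooth and
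is $O(|x-y|^4)$.
\pn Consequently $\langle\phi^2\rangle=0$ and $\langle T_{\mu\nu}\rangle=0$
everywhere, for every curvature coupling, and $N$ is an exact solution of the
semiclassical Einstein equations. If $S$ is the pair of discs \eqref{discs},
the closed timelike curves develop from a Minkowskian initial surface and
pass through $M_0$.}
\medskip\par
The electromagnetic field can be treated in the same way, see example (c).
\par
The spacetime $N$ differs from those of \cite{Kra} in that the second cut is
made on a separate sheet. Some change is necessary, because the original
example fails. Recall that the DPS is obtained from $M_0$ by cutting along
the discs
\begin{equation}\label{discs}
S_1=\{t=0,\ |\bx|\le a\},\qquad S_2=\{t=\tau,\ |\bx|\le a\},
\end{equation}
removing their edges, and joining the lower bank of each cut to the upper
bank of the other. I take $\tau>2a$. The cone
$\Gamma=\{t=\tau+a-|\bx|,\ 0<|\bx|<a\}$ is a part of its Cauchy horizon.

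\medskip\pn{\bf Theorem 2.} {\em Let $W$ be a distributional bisolution of
the wave equation on the DPS such that $W-W_0$ is smooth for $t,t'<0$. Then
$W-W_0$ is not continuous on $U\times U$ for any neighbourhood $U$ of any
point of $\Gamma$.}
\medskip\par
This is a state-independent, four-dimensional counterpart of the flash found
by Anderson and DeWitt in the trousers spacetime \cite{AD} (for a different
view of that case see \cite{Tro}). Its proof is given at the end.
\par
To prove Theorem 1 I attach a spacelike cylinder to $M_0$ (step 1). The
problem is then to put on the cylinder a state with
$\langle T_{\mu\nu}\rangle=0$ that is exactly the vacuum near the cut. This
is solved for a field of one variable in steps 2--5, and the solution is
carried over to four dimensions in step 6.

\paragraph{1.} {\em The spacetime.} Choose $b$ so that $S$ lies in the
diamond $R=\{|t|+|\bx|<b\}$, and choose $P>2b$. Let $M_1$ be the cylinder
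$M_0/(t\sim t+P)$ and let $\eta:M_0\to M_1$ be the projection. It is
injective on $R$. Cut $M_0$ along $S$ and $M_1$ along $\eta(S)$, remove $C$
and $\eta(C)$, and join each bank in $M_0$ to the opposite bank in $M_1$.
This is $N$. It is covered by three open sets,
\begin{equation}\label{cover}
M_0-S,\qquad M_1-\eta(S),\qquad \widetilde R,
\end{equation}
where $\widetilde R$ is the double covering of $R-C$ formed by the two
reglued diamonds. Clearly $N$ is flat, and the $t$-lines of $M_1$ with
$|\bx|>b$ are closed timelike curves. Deleting the second sheet and a compact
neighbourhood of $R$ leaves Minkowski space minus a compact set. So the
singularity is handy.
\par
The maps $\eta$ and ${\rm id}$ define a local isometry $\pi:N\to M_1$. Hence
$\partial_t$ is a parallel field on $N$, and $\bx$ is an affine function
along geodesics. No photon is blue-shifted, and none returns to a place it
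has left.
\par
Let us check that $N$ is inextendible. Over a small ball $B\subset M_1$ each
component of $\pi^{-1}(B)$ is a copy of $B$, with one exception. If $B$ is
centred on $\eta(C)$, one component $V$ is a connected double covering of
$B-\eta(C)$. So a geodesic can be incomplete only if its projection hits
$\eta(C)$, and at each point such geodesics have a set of directions of
measure zero.
\par
Suppose $N'$ is a proper extension. If $N$ were not dense in $N'$, a convex
neighbourhood of a boundary point of $\overline N$ would give an open set of
incomplete directions. So $N$ is dense and $N'$ is flat. Take a geodesic of
$N$ ending at a point $p\in N'-N$. Its last part lies in some $V$. If $B$ is
small, there is an isometry $\iota$ of $B$ onto a neighbourhood of $p$ such
that $\iota\circ\pi$ agrees with the inclusion $V\subset N'$ near a point of
this geodesic. Both maps are local isometries and $V$ is connected, so they
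agree on all of $V$. This is impossible, since one is injective and the other
is two-to-one.

\paragraph{2.} {\em Fields of one variable.} Let
$\HH_0=L^2(\R_+,p\,dp)$. Scalar products are antilinear in the first
argument, and test functions are real. Define an $\HH_0$-valued distribution
on $\R$ by $k_0(F)(p)=\int F(s)e^{ips}ds$. Then
\[
\langle k_0(s_1),k_0(s_2)\rangle=D(s_1-s_2),\qquad
D(s)=\int_0^\infty p\,e^{-ips}dp=-\frac1{(s-i0)^2}.
\]
Call a distribution $k$ with values in a Hilbert space {\em admissible\/} if,
near the diagonal,
\[
\langle k(s_1),k(s_2)\rangle=D(s_1-s_2)+w(s_1,s_2)
\]
with $w$ smooth and {\em real}. Then $w$ is symmetric. Put
\[
Q[k](s)=\left.\begin{pmatrix}w&\partial_2w\\
\partial_1w&\partial_1\partial_2w\end{pmatrix}\right|_{s_1=s_2=s}.
\]
This is a real symmetric matrix, and $Q_{12}=\frac12Q_{11}'$.

\medskip\pn{\bf Lemma.} {\em There is an admissible $P$-periodic distribution
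$k$, with values in a Hilbert space $\HH\supset\HH_0$, such that $k=k_0$ on
$(-b,b)$ and $Q[k]\equiv0$.}
\medskip\par
The proof occupies the rest of this step and steps 3--5. We first make $Q$
negative definite on the gap $(b,P-b)$ and then cancel it by adding classical
noise.
\par
Admissible distributions can be mixed. Let $k_1$ and $k_2$ be admissible,
with values in orthogonal subspaces. Let $\chi_1,\chi_2$ be smooth real
functions with $\chi_1^2+\chi_2^2=1$; each $k_j$ need only be defined near
the support of $\chi_j$. We have
\[
\sum_j\chi_j(s_1)\chi_j(s_2)=1-\tfrac12\sum_j[\chi_j(s_1)-\chi_j(s_2)]^2,
\qquad s^2D(s)=-1 .
\]
Therefore $\chi_1k_1+\chi_2k_2$ is admissible, with
\[
w=\frac12\sum_j\left[\frac{\chi_j(s_1)-\chi_j(s_2)}{s_1-s_2}\right]^2
+\sum_j\chi_j(s_1)\chi_j(s_2)\,w_j(s_1,s_2).
\]
It follows that
\begin{equation}\label{mix}
Q[\chi_1k_1+\chi_2k_2]=Q_\chi+\sum_jL_j^{\rm T}Q[k_j]L_j,\qquad
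L_j=\begin{pmatrix}\chi_j&\chi_j'\\0&\chi_j\end{pmatrix}.
\end{equation}
Here $Q_\chi$ depends only on the $\chi_j$ and vanishes where they are
locally constant.

\paragraph{3.} {\em A source of negative $Q$.} F-locality leaves the
commutator free away from the diagonal. Fewster and Higuchi \cite{FH} used
this freedom to construct algebras; here it serves to lower the energy.
Choose an even real $h\in C_0^\infty(\R-\{0\})$ with
\[
\int h\,s^{-2}ds<0<\int h\,s^{-4}ds,\qquad \int|h|\,ds<1 .
\]
This is possible because $s^{-2}$ and $s^{-4}$ are linearly independent. Put
$\mu(p)=\int h(s)\cos ps\,ds$, so that $|\mu|<1$. For $\lambda\ge1$ define
\[
k_\lambda(F)(p)=\sqrt{1-\mu(p/\lambda)}\;k_0(F)(p),
\]
with values in a second copy of $\HH_0$, orthogonal to the first. Its kernel
is $D(s)+\lambda^2e(\lambda s)$, where $s=s_1-s_2$ and
\[
e(s)=-\int_0^\infty p\,\mu(p)e^{-ips}dp .
\]
The function $e$ is smooth, and ${\rm Im}\,e=-\pi h'$ vanishes near $0$. So
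$k_\lambda$ is admissible. Further,
\[
\int_0^\infty p\,\mu\,dp=\int hD\,ds=-\int h\,s^{-2}ds,\qquad
\int_0^\infty p^3\mu\,dp=-\int hD''ds=6\int h\,s^{-4}ds .
\]
Hence, with a constant $c>0$ independent of $\lambda$,
\begin{equation}\label{res}
Q[k_\lambda]={\rm diag}\Bigl(\lambda^2\!\int h\,s^{-2}ds,\;
-6\lambda^4\!\int h\,s^{-4}ds\Bigr)\le-c\lambda^2\,\mathbf 1 .
\end{equation}

\paragraph{4.} {\em Leaving the vacuum.} Where the admixture of $k_\lambda$
begins, its coefficient is too small for \eqref{res} to outweigh the term
$Q_\chi$ in \eqref{mix}. So $Q$ must be made negative beforehand by other
means.
\par
Put $\sigma=s-b$. Take nonzero test functions $g_1,g_2\ge0$ supported in
$\sigma>1$ and in $\sigma<-1$ respectively, and let $\Psi_i=k_0(g_i)$. The
matrix $G_{ij}=\langle\Psi_i,\Psi_j\rangle$ is real, since the supports are
disjoint. For $|\sigma|<1$ the functions
\[
v_i(s)=\langle\Psi_i,k_0(s)\rangle=-\int\frac{g_i(y)\,dy}{(s-y)^2}
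\]
are smooth and real. They satisfy $v_1,v_2,v_1'<0<v_2'$, so their Wronskian
does not vanish. Let $A=-e^{-1/\sigma}$ for $\sigma>0$ and $A=0$ for
$\sigma\le0$. In the manner of Nash \cite{Nash}, define $u=(u_1,u_2)$ by the
algebraic equations
\[
u\cdot v=A,\qquad u\cdot v'=A',
\]
and set $\tilde k=k_0+u_1\Psi_1+u_2\Psi_2$. This equals $k_0$ for
$\sigma\le0$. It is admissible, with
\[
w=u(s_1)\cdot v(s_2)+v(s_1)\cdot u(s_2)+u(s_1)\cdot Gu(s_2).
\]
Since $u'\cdot v'=A''-u\cdot v''$, we obtain
\[
Q_{11}=2A+u\cdot Gu,\quad Q_{12}=A'+u\cdot Gu',\quad
Q_{22}=2A''-2u\cdot v''+u'\cdot Gu' .
\]
\par
Call a smooth function of small $\sigma>0$ {\em moderate\/} if it and each of
its derivatives are bounded by some power of $1/\sigma$. The function
$e^{1/\sigma}u$ is moderate and is $O(\sigma^{-2})$. Therefore
\begin{equation}\label{edge}
-Q[\tilde k]=e^{-1/\sigma}
\begin{pmatrix}2+\epsilon_1&\sigma^{-2}(1+\epsilon_2)\\
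\sigma^{-2}(1+\epsilon_2)&\sigma^{-4}(2+\epsilon_3)\end{pmatrix},
\end{equation}
where the $\epsilon_i$ are moderate and tend to $0$ with $\sigma$. The
determinant is $e^{-2/\sigma}\sigma^{-4}(3+o(1))$. So $Q[\tilde k]$ is
negative definite for small $\sigma>0$.
\par
Make the mirror-image modification at $s=-b$. We then have, for some
$\delta>0$ with $2(b+\delta)<P$, an admissible $\HH_0$-valued $\tilde k$ on
$|s|<b+\delta$. It equals $k_0$ on $(-b,b)$, and $Q[\tilde k]<0$ for
$b<|s|<b+\delta$.

\paragraph{5.} {\em Closing the circle.} On the circle $\R/P\mathbb Z$ choose
$\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$ as follows. The function
$\chi_1$ is supported in the arc $|s|<b+\delta$. The function $\chi_2$
vanishes on the arc $|s|\le b+\delta/2$ and is positive elsewhere. Identify
the support of $\chi_2$ with a subinterval of $(b,P-b)$, and put
\[
\hat k=\chi_1\tilde k+\chi_2k_\lambda .
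\]
By \eqref{mix},
\[
Q[\hat k]=Q_*+L_2^{\rm T}Q[k_\lambda]L_2,
\]
where $Q_*$ does not depend on $\lambda$. For $b<|s|\le b+\delta/2$ we have
$Q_*=Q[\tilde k]<0$. By continuity $Q_*<0$ also for $b<|s|\le b+\delta'$,
with some $\delta'>\delta/2$. The second term is nonpositive everywhere. On
the rest of the gap $\chi_2$ is bounded away from zero, so there by
\eqref{res} this term is at most $-c'\lambda^2\mathbf 1$ with $c'>0$. Fix
$\lambda$ so large that $Q\equiv Q[\hat k]$ is negative definite on the whole
gap $(b,P-b)$.
\par
On the gap define
\[
\varrho=\sqrt{-Q_{11}},\qquad \vartheta'=\varrho^{-2}\sqrt{\det Q},\qquad
\nu=\varrho\,(\cos\vartheta,\sin\vartheta)\in\R^2 .
\]
Then $\nu\cdot\nu=-Q_{11}$ and $\nu\cdot\nu'=\varrho\varrho'=-Q_{12}$, while
\[
\nu'\cdot\nu'=\varrho'^2+\varrho^2\vartheta'^2
=\frac{Q_{12}^2+\det Q}{-Q_{11}}=-Q_{22}.
\]
Near either end of the gap $Q$ has the form \eqref{edge}, up to the sign of
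$Q_{12}$. So $e^{1/(2\sigma)}\varrho$ and $\vartheta'$ are moderate, and
hence so is $e^{1/(2\sigma)}\nu$. Thus $\nu$, extended by zero, is smooth on
the circle.
\par
Finally let $k=\hat k\oplus\nu$, with values in
$\HH=\HH_0\oplus\HH_0\oplus\mathbb C^2$. This adds the real smooth term
$\nu(s_1)\cdot\nu(s_2)$ to $w$, and so $Q[k]=0$. The Lemma is proved.
\par
By compactness of the circle there is an $\ell>0$ such that $w$ is smooth and
real for $|s_1-s_2|<\ell$. As $w$ is symmetric, we can write
\[
w=w_0(m)+(s_1-s_2)^2w_2(m)+O\bigl((s_1-s_2)^4\bigr),\qquad
m=\tfrac12(s_1+s_2).
\]
Here $w_0=Q_{11}$ and $\frac14w_0''-2w_2=Q_{22}$. Hence
\begin{equation}\label{four}
w=O\bigl((s_1-s_2)^4\bigr).
\end{equation}

\paragraph{6.} {\em The field on $N$.} We use Whittaker's superposition of
plane waves \cite{Whi}. Let $H$ be the space of $\HH$-valued functions on the
unit sphere that are square integrable with respect to $d\omega/16\pi^3$.
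Define $H$-valued distributions on $M_0$ and $M_1$ by
\[
K_0(x)(\omega)=k_0(t-\omega\cdot\bx),\qquad
K_1(x)(\omega)=k(t-\omega\cdot\bx).
\]
Precisely, $K_1(f)(\omega)=k(f_\omega)$, where
$f_\omega(s)=\int f(s+\omega\cdot\bx,\bx)\,d^3x$ is a test function depending
smoothly on $\omega$; likewise for $K_0$. The periodicity of $k$ makes $K_1$
well defined on $M_1$. Both solve the wave equation, because
$(\Box f)_\omega=0$. Also
\[
\langle K_0(x),K_0(y)\rangle
=\int\frac{d^3p}{(2\pi)^3\,2|\mathbf p|}\,
e^{-i|\mathbf p|(t-t')+i\mathbf p\cdot(\bx-\by)}=W_0(x,y).
\]
\par
If $x\in R$, then $|t-\omega\cdot\bx|<b$ for all $\omega$. So
$K_1\circ\eta=K_0$ on $R$. On the three sets \eqref{cover} take $K_0$, $K_1$,
and the pull-back of $K_0|_R$, respectively. They agree on the overlaps, and
so define one $H$-valued solution $K$ on $N$. In the bosonic Fock space over
$H$ put
\[
\phi(f)=a(K(f))+a^\dagger(K(f)),
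\]
and take the Fock vacuum as the state. The field is Hermitian and obeys the
wave equation. The state is positive and quasifree, with
$W(x,y)=\langle K(x),K(y)\rangle$. Assertion (i) is now obvious.
\par
Near any point of $M_0-S$ or of $\widetilde R$ we have $W=W_0$. Now let $x$
and $y$ lie in a small diamond in $M_1-\eta(S)$, so that
$|t-t'|+|\bx-\by|<\ell$. Then
\begin{equation}\label{W}
W(x,y)-W_0(x,y)=\frac1{16\pi^3}\int
w(t-\omega\cdot\bx,\;t'-\omega\cdot\by)\,d\omega .
\end{equation}
The right-hand side is smooth, and by \eqref{four} it is $O(|x-y|^4)$. This
is (iii). It is also real. So the commutator function $2i\,{\rm Im}\,W$ is a
global bisolution which in a small diamond about each point equals the usual
commutator function of that diamond. The algebra with such a commutator is
F-local \cite[Theorem 2.3]{FH}, which is (ii).
\par
In flat space $\langle\phi^2\rangle$ and $\langle T_{\mu\nu}\rangle$ are
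coincidence limits of $W-W_0$ and of its second derivatives \cite{Wald}. (As
usual, the Minkowski vacuum is assigned zero stress-energy. The other
renormalization ambiguities are curvature terms and vanish.) By (iii) both
are zero, and so is $G_{\mu\nu}$. The last sentence of Theorem 1 is verified
in example (a).

\paragraph{4-dimensional examples.} In (a) and (b) we specify $S$. In (c) and
(d) we change the field and the state.

\pn{\bf (a)} Let $S=S_1\cup S_2$, see \eqref{discs}, and let $\Sigma$ be the
plane $t=-1$ in $M_0$. No future-directed curve returns to the region $t<0$
of $M_0$, so $\Sigma$ is a partial Cauchy surface. Its domain of dependence
consists of $M_0-J^+(S_1)$, the lower bank of $S_1$, and the cone
$0<t<a-|\bx|$ in $M_1$. This is the same part of Minkowski space as in the
DPS. The cone lies in $\eta(R)$, so the state on the whole domain is the
Minkowski vacuum. The generators of the Cauchy horizon start at the removed
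sphere $\partial S_1$, so the horizon is not compactly generated.
\par
Consider an observer at rest at $\bx=0$ in $M_0$, between the discs. At
$t=\tau$ she passes into $M_1$. She stays there until $t=P\sim0$, when she
meets $\eta(S_1)$ from below and emerges in $M_0$ just above $S_1$. Her world
line is a closed timelike geodesic, and by moving out of the column
$|\bx|\le a$ she can enter and leave it. All along the way the field is
Hadamard and its energy density is zero.

\pn{\bf (b)} Let $C$ be any knotted closed orientable surface and $S$ a
Seifert hypersurface for it. Or let $S$ be a timelike ball, whose boundary is
a ring that is born, grows and disappears. Theorem 1 applies unchanged. The
construction of the field depends on $S$ only through the number $b$.

\pn{\bf (c)} For the electromagnetic field let $l=dt-\omega\cdot d\bx$, and
let $e_1,e_2$ be an orthonormal frame tangent to the sphere at $\omega$,
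regarded also as spatial covectors. Take for $H$ the square integrable
sections of $TS^2\otimes\HH$, and put
\[
K_{\mu\nu}(x)(\omega)=\sum_{i=1,2}(l\wedge e_i)_{\mu\nu}\;
e_i\otimes k'(t-\omega\cdot\bx).
\]
This does not depend on the frame. It solves the Maxwell equations, since $l$
is null and orthogonal to the $e_i$. With $k_0$ in place of $k$ it is the
usual mode expansion of $F_{\mu\nu}$, so the sheets are joined as in step 6.
In \eqref{W} the integrand is replaced by
$\sum_i(l\wedge e_i)\otimes(l\wedge e_i)\,\partial_1\partial_2w$. This is
real and smooth, and it vanishes at $x=y$. Hence the field strength has the
usual local commutators, the state is Hadamard, and
$\langle T_{\mu\nu}\rangle=0$.

\pn{\bf (d)} The vacuum is not the only state that extends. If $f$ is
supported in $M_0-S$, then $k_0(f_\omega)$ decreases rapidly in $p$,
uniformly in $\omega$. The $\HH_0$-component of $k$ is locally a smooth
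multiple of a translate of $k_0$ plus a smooth function. So
$\langle K(x),K(f)\rangle$ is smooth on $N$. Apply to the vacuum any
polynomial in such $\phi(f)$. By Wick's theorem the two-point function
changes by a smooth term. Thus a dense set of vectors in the Minkowski Fock
space extend to Hadamard states on $N$, with smooth, though in general
nonzero, $\langle T_{\mu\nu}\rangle$.

\paragraph{The Deutsch--Politzer space.} Let us prove Theorem 2. The idea is
that the two sides of $\Gamma$ receive their data from places that are not
singularly correlated, whereas the Hadamard form requires them to be.
\par
Label the regions $t<0$, $0<t<\tau$ and $t>\tau$ by $-$, $m$ and $+$. The
restriction of $W$ to a product of two of them extends uniquely to a
bisolution $W_{ij}$ on $M_0\times M_0$. Its Cauchy data are distributions
that depend smoothly on the two times. Put $Z=W_{++}-W_0$. Suppose that $Z$
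is continuous on $U\times U$, where $U$ is a neighbourhood of a point
$(t_0,r_0,\theta_0)\in\Gamma$; here $r=|\bx|$ and $\theta\in S^2$.
\par
We test $Z$ with progressing waves \cite{CH} on the two sides of $\Gamma$.
Let $\rho=t-\tau+r-a$. Let $G_\pm\ge0$ be nonzero test functions supported in
$\pm(1,2)$, and let $\beta(\theta)\not\equiv0$ be a real test function
supported close to $\theta_0$. For large $\lambda$ put
\[
u_\pm=\sum_{j=0}^n\lambda^{-j}\alpha_j(\bx)\,G_\pm^{(n-j)}(\lambda\rho),
\]
where
\[
\alpha_0=\beta/r,\qquad
2\partial_r(r\alpha_{j+1})=-r\Delta\alpha_j,\qquad \alpha_{j+1}|_{r=a}=0 .
\]
Then $\Box u_\pm=\lambda^{-n}G_\pm(\lambda\rho)\Delta\alpha_n$. We use these
functions only from $t=\tau$ until slightly after $t_0$, so their supports
avoid $r=0$.
\par
For a bisolution $X$, let $X[t,t']$ be the result of applying
$\varphi\mapsto\int(\varphi\,\partial_tu-u\,\partial_t\varphi)\,d^3x$ to its
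first argument, with $u=u_-$ at time $t$, and to its second, with $u=u_+$ at
time $t'$. On the compact set concerned the data of $Z$ have some finite
order $q$, independent of $n$. By Green's formula the derivatives of
$Z[t,t']$ in $t$ and $t'$ are $O(\lambda^{2q+1-n})$. Fix $n\ge2q+2$. Then
$Z[t,t']-Z[\tau,\tau]\to0$ uniformly as $\lambda\to\infty$.
\par
Average $Z[t,t']$ with the weight $\kappa(t)\kappa(t')$, where $\kappa$ is a
narrow bump of unit integral at $t_0$. The result is
\[
\iint Z(x,y)f_-(x)f_+(y)\,d^4x\,d^4y,\qquad
f_\pm=2\kappa\,\partial_tu_\pm+\kappa'u_\pm .
\]
The $f_\pm$ are supported in $U$ and bounded in $L^1$. They tend weakly to
zero as measures, because $\int G_\pm^{(n+1)}=0$. Since $Z$ is continuous,
the average tends to zero. Hence
\begin{equation}\label{Z}
Z[\tau,\tau]\to0 .
\end{equation}
\par
At $t=\tau$ the wave $u_-$ is supported in $r<a$ and $u_+$ in $r>a$. By the
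gluing rules, the data of $W_{++}$ there are the data of $W_{-m}$ at the
times $(0,\tau)$. The data of $W_{-m}-W_{--}$ in the second argument at
$t'=0$ are supported in $r\le a$. As $\tau>2a$, Huygens' principle shows that
this difference vanishes near $t'=\tau$, $r=a$. Finally, $W_{--}-W_0$ is
smooth everywhere, and $W_0$ is smooth at the pairs in question, which are
timelike separated. So $u_\pm$ are paired with smooth kernels, and as before
\begin{equation}\label{Wpp}
W_{++}[\tau,\tau]\to0 .
\end{equation}
\par
On the other hand, the supports being disjoint,
\[
W_0[\tau,\tau]=\iint\left(
\frac{\partial_tu_-(\bx)\,\partial_tu_+(\by)}{4\pi^2|\bx-\by|^2}
-\frac{u_-(\bx)\,u_+(\by)}{2\pi^2|\bx-\by|^4}\right)d^3x\,d^3y .
\]
Use $\partial_tu_\pm=\partial_ru_\pm+O(1)$ and integrate the first term by
parts in both radii. Up to $O(\lambda^{-1}\log\lambda)$ this leaves $u_-u_+$
integrated against a kernel bounded by ${\rm const}\,|\bx-\by|^{-4}$. Rescale
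by $\lambda$ the distances from the sphere $r=a$ and the tangential
separation $\mathbf z$. If $s$ is the rescaled radial separation, the
limiting kernel gives
\[
-\int_{\R^2}\left(\frac1{4\pi^2}\,\partial_s^2\frac1{s^2+\mathbf z^2}
+\frac1{2\pi^2(s^2+\mathbf z^2)^2}\right)d^2z=-\frac1{\pi s^2}.
\]
By dominated convergence and $2n$ further integrations by parts,
\[
W_0[\tau,\tau]\to\frac{(-1)^{n+1}(2n+1)!}{\pi}\int\beta^2d\theta
\iint\frac{G_-(s_1)\,G_+(s_2)}{(s_1-s_2)^{2n+2}}\,ds_1\,ds_2\ne0 .
\]
This contradicts \eqref{Z} and \eqref{Wpp}, and Theorem 2 is proved. No
positivity and no boundary condition at the singularity were used.

\paragraph{Scope of the result.} Theorem 1 concerns free massless fields, and
it says nothing about stability under perturbations of the metric. The second
sheet of $N$ is infinite, which the definition of a handy singularity allows.
The commutation relations are the usual ones throughout $M_0-S$ and in a
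neighbourhood of every point, as F-locality demands. But the fields on the
two sheets are correlated, and I do not claim that they commute at all pairs
of causally unrelated points. Nor do the initial data force the TM to appear,
since Minkowski space is another extension of the same Cauchy development.
What the theorem shows is that F-locality, the Hadamard condition and the
semiclassical Einstein equations, taken together, do not prevent closed
timelike curves from developing out of the Minkowski vacuum.

\end{document}
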